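# A free-energy proof of the Morse inequalities for the resonant Q-curvature problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ndiaye and Ould Ahmedou proved strong Morse inequalities for the prescribed $Q$-curvature equation on a closed four-manifold of total $Q$-curvature $8\pi^2m$. We give a short proof. We take the density $Ke^{4u}$ as the unknown and lower its mass slightly. One integration by parts then controls compactness, the topology of low sublevels, and the number and indices of the concentrating solutions. The only theorem on nonlinear equations used without proof is Lin's classification on $\mathbb R^4$.

## 1. Statement and background

Let $(M,g)$ be a closed Riemannian four-manifold with distance $d$, scalar curvature $R$, $Q$-curvature $Q$, and Paneitz operator $P=\Delta^2-\operatorname{div}(\frac23Rg-2\mathrm{Ric})\nabla$. Assume that $\ker P=\mathbb R$ and $\int Q=8\pi^2m$ for an integer $m\ge1$. A smooth function $K>0$ is the $Q$-curvature of a conformal metric exactly when
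$$Pu+2Q=2Ke^{4u}\tag{1}$$
has a solution.

Let $G$ be the symmetric Green function defined by
$$PG(a,\cdot)+\tfrac2mQ=16\pi^2\delta_a,\qquad \int Q\,G(a,\cdot)=0.$$
For each $a\in M$ choose $g_a=e^{2u_a}g$ with $u_a(a)=0$, $du_a(a)=0$ and $\mathrm{Ric}_{g_a}(a)=0$. The conformal normal metrics used in [NA] have these properties. Put $H(a,x)=G(a,x)+2\log d_{g_a}(a,x)$.

For a configuration $A=(a_1,\dots,a_m)$ of distinct points, set
$$\mathcal F_K(A)=\sum_i\Big(\log K(a_i)+2H(a_i,a_i)+2\sum_{j\ne i}G(a_i,a_j)\Big),$$
$$\mathcal F_i^A(x)=K(x)\exp\Big(4H(a_i,x)+4\sum_{j\ne i}G(a_j,x)\Big),$$
$$\gamma_i=\mathcal F_i^A(a_i),\qquad \ell_i=\frac{\Delta\mathcal F_i^A(a_i)}{\gamma_i}-\frac23R(a_i),\qquad l_K(A)=\sum_i\ell_i\sqrt{\gamma_i}.$$

Condition **(ND)** says that $\mathcal F_K$ is a Morse function and $l_K\neq0$ at its critical points. Let $\mathcal F_\infty$ be the set of critical points with $l_K<0$, up to permutation, and put
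$$i_\infty(A)=5m-1-\operatorname{ind}(\mathcal F_K,A).$$

Let $B_{m-1}(M)$ be the space of probability measures supported on at most $m-1$ points. Put $d_q=\dim\widetilde H_{q-1}(B_{m-1}(M))$, with coefficients in any field. For $m=1$ the space is empty, so $d_0=1$ and all other $d_q$ vanish.

**Theorem 1.** *Assume (ND). Then $\mathcal F_\infty$ is finite. If (1) has no solution, there is a polynomial $N$ with nonnegative integer coefficients such that*
$$\sum_{A\in\mathcal F_\infty}t^{i_\infty(A)}=\sum_qd_qt^q+(1+t)N(t).\tag{2}$$

This is the main theorem of [NA]. With $\mathbb Z_2$ coefficients, comparing powers of $t$ gives the systems of their Theorem 1.1 ($m=1$) and Theorem 1.4 ($m\ge2$). No sign condition on $P$ is imposed.

**Consequences.** Setting $t=-1$ and using the Euler characteristic of $B_{m-1}(M)$ from [M2, KK], we see that (1) is solvable if
$$\sum_{A\in\mathcal F_\infty}(-1)^{i_\infty(A)}\ne\frac1{(m-1)!}\prod_{j=1}^{m-1}(j-\chi(M)).$$
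These are Corollaries 1.2 and 1.5 of [NA].

If no $A\in\mathcal F_\infty$ has $i_\infty(A)=l$, then (2) forces the coefficient of $t^{l-1}$ in $N$ to vanish. In that case (1) is solvable if
$$\sum_{i_\infty(A)<l}(-1)^{i_\infty(A)}\neq\sum_{q<l}(-1)^qd_q.$$
For $m=1$ this is Theorem 1.3 of [NA]. Their supplementary Theorem 1.6, for $m\geq2$, has the untruncated sum on the right. The two sums agree when $l\ge5m-5$. I do not claim that version when they differ.

**Conventions.** The introduction of [NA] contains some slips, which I have corrected as follows.

- The function $\mathcal F_i^A$ has a misplaced bracket there. The form above is the one used in their computations.
- Their proof uses $l_K$ and counts only points of $\mathcal F_\infty$. Their introduction prints a quantity $\mathcal L_K$ with a different coefficient of $R$, and counts all critical points. Either literal reading contradicts the Kazdan–Warner obstruction for $K=1+\epsilon x_5$ on $S^4$.
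- Configurations are counted up to permutation. Ndiaye's later paper [N2] includes the corresponding factor $1/m!$ and the corrected $\mathcal L_K$.

### Previous proofs

On $S^4$, the index criterion is due to Wei and Xu [WX] and the Morse inequalities to Malchiodi and Struwe [MS]. The general proof in [NA] follows Bahri's theory of critical points at infinity. It quotes the blow-up analysis of [DR, M1], the sharp estimates of [WZ], the deformation lemma of [Lu], and the description of low sublevels in [DM, M2]. It then expands the functional and four families of derivatives along sums of projected bubbles, builds a pseudogradient on five regions, and proves a Morse lemma at infinity.

Ndiaye extended this approach to all even dimensions and computed the degree [N1, N2]. Recent preprints on the resonant problem include [P1, P2]. I have not seen the text of [P1], so the comparison here is with the approach of [NA, N2].

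### What is new

The contribution is the proof, which assumes none of the results just listed. It has three main simplifications.

1. In the density variable, negative eigenvalues of $P$ contribute only a bounded term. They require no extra parameters or cases.
2. One elementary inequality, (7), gives both mass quantization and the local contractibility that identifies the low sublevels.
3. The identity behind (7) computes the Lagrange multipliers of the finite-dimensional reduction. We therefore need only convergence to the standard bubble, with no rate and no corrected approximate solution.

Several underlying ideas are known. The free energy comes from [CLMP, Ki], and entropy duality is applied to low sublevels in [AHWZ]. The symmetrized identity (6) is standard for the Keller–Segel system [Su]. Estimate (5) is the argument of Brezis and Merle [BM]. The flow in §3.1 adapts Lucia's idea [Lu], and Lemma 6(a) is a dual form of the improved Moser–Trudinger argument in [DM]. Approaching a resonant parameter from one side is used on surfaces in [CL, AB].

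Besides textbook material, we use Lin's theorem and the spectrum of $P$ on $S^4$, both stated in §4.1, and the triangulability of compact semialgebraic sets [BCR].

## 2. Densities

For a function $\rho$ on $M$ write $G\rho(x)=\int G(x,y)\rho(y)\,dV(y)$. Define
$$S(\rho)=\int\rho\log\frac\rho K,\qquad E(\rho)=2\int\rho\,G\rho,\qquad F=S-E.$$
On variations $h$ with $\int h=0$, the gradient and Hessian of $F$ are
$$F'(\rho)=\log\frac\rho K-4G\rho,\qquad F''(\rho)[h,h]=\int\frac{h^2}\rho-4\int h\,Gh.$$

An *equilibrium* is a bounded function satisfying $\rho=cKe^{4G\rho}$ for a constant $c>0$. It is smooth, and its *mass* is $\int\rho$. Its index and nondegeneracy refer to $F''$ on $\{h\in L^2:\int h=0\}$. An equilibrium of mass $m$ gives the solution $u=G\rho+\frac14\log(8\pi^2c)$ of (1).

Theorem 1 follows immediately from the next two propositions, with $\beta=m-\varepsilon^2$.

**Proposition A.** *Let $m-1<\beta<m$. If the equilibria of mass $\beta$ are finite in number and nondegenerate, then*
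$$\sum_\rho t^{\operatorname{ind}\rho}=\sum_qd_qt^q+(1+t)N(t),$$
*where $N$ has nonnegative integer coefficients.*

**Proposition B.** *Under (ND), $\mathcal F_\infty$ is finite. If (1) has no solution, then for small $\varepsilon>0$ the equilibria of mass $m-\varepsilon^2$ are in bijection with $\mathcal F_\infty$. The one corresponding to $A$ is nondegenerate and has index $i_\infty(A)$.*

### 2.1 The kernel

The following fact is standard. We include its proof for completeness.

**Lemma 2.** *For every metric $\hat g$ conformal to $g$, the function $G+2\log d_{\hat g}$ is $C^2$ near the diagonal.*

*Proof.* By covariance, $P_{\hat g}G(\cdot,y)-16\pi^2\delta_y$ is smooth. So we may compute in $\hat g$, and we drop the hat.

Put $r=d(\cdot,y)$ and $\theta=\mathrm{Ric}_y(\partial_r,\partial_r)$. From $\Delta r=3/r-\theta r/3+O(r^2)$ we get $\Delta\log r=2r^{-2}-\theta/3+O(r)$. Both $\Delta^2\log r$ and $\operatorname{div}((\frac23Rg-2\mathrm{Ric})\nabla\log r)$ then equal
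$$(4\theta-\tfrac23R)r^{-2}+O(r^{-1}).$$

Cut off $\log d$ away from the diagonal and let $e=P_x(G+2\log d)$. The Dirac masses and the $r^{-2}$ terms cancel. The expansions are smooth in polar coordinates, so $|\nabla^ke|\le Cd^{-1-k}$.

For $k=0,1,2$, the map $y\mapsto e(\cdot,y)$ is therefore $C^k$ into $L^p$ when $1<p<4/(1+k)$. For $p$ near the upper endpoint, $W^{4,p}\subset C^{2-k}$. Elliptic regularity finishes the proof. ∎

In particular $|G+2\log d|\le C$, and $G:L^2\to C^1$ is compact. The kernel $G$ differs from that of $16\pi^2P^{-1}$ by a smooth function, and $P$ has finitely many negative eigenvalues. Hence
$$E(h)\ge-C\|h\|_{L^1}^2\qquad(h\in L^2).\tag{3}$$

Jensen's inequality gives two further estimates. If $\rho\ge0$ has mass $\beta$, then
$$\int w\rho\le S(\rho)+\beta\log\Big(\frac1\beta\int Ke^w\Big),\tag{4}$$
with equality when $\rho$ is proportional to $Ke^w$. Also,
$$\int e^{Gf}\le C\sup_y\int d(x,y)^{-2\alpha}\,dV(x)\le C_\alpha\qquad\text{if }f\ge0,\ \int f\le\alpha<2.\tag{5}$$

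**Lemma 3.** *If $\rho_n\ge0$ converges weakly to a measure $\sigma$, then $e^{4G\rho_n}$ is bounded in $L^2$, for large $n$, near any point that is not an atom of $\sigma$.*

*Proof.* Take a ball $B$ about the point with $\sigma(\overline B)<1/8$, and apply (5) to $8\rho_n1_B$. The remaining part of $G\rho_n$ is bounded on a smaller ball. ∎

### 2.2 The virial identity

Let $V$ be a smooth vector field. Let $\rho$ be bounded and positive, and $C^1$ near $\operatorname{supp}V$. When $\rho$ is transported by $V$, the derivative of $F$ is
$$D_V(\rho):=\int\rho\,V(F'(\rho))=-\int(\operatorname{div}V+V\log K)\rho-2\iint(V_x+V_y)G(x,y)\,\rho(x)\rho(y).\tag{6}$$
The equality follows by integrating by parts and using the symmetry of $G$. At an equilibrium, $D_V=0$.

By the first variation of length, $(V_x+V_y)\log d$ is the mean of $\langle\nabla_\omega V,\omega\rangle$ along the short geodesic from $x$ to $y$, where $\omega$ is its unit tangent. So both kernels in (6) are bounded by $C\|V\|_{C^1}$.

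Fix a cutoff $\chi\ge0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $r$, let $V_{a,r}=\chi(|x|/r)\,x\cdot\partial_x$ in normal coordinates at $a$.

**Lemma 4.** *Let $\int\rho\le m$, $B=B(a,3r)$ and $\mu=\int_B\rho$. Then, with $C$ independent of $a$, $r$ and $\rho$,*
$$\big|D_{V_{a,r}}(\rho)-4\mu(\mu-1)\big|\le\frac Cr\int_Bd(a,\cdot)\,\rho.\tag{7}$$

*Proof.* Put $V=V_{a,r}$ and $\theta=1_B\,d(a,\cdot)/r$. It suffices to show
$$|\operatorname{div}V+V\log K-4\cdot1_B|\le C\theta,\qquad|(V_x+V_y)G+2\cdot1_{B\times B}|\le C(\theta(x)+\theta(y)).$$
Inside $B(a,r)$ these follow from $V=O(|x|)$ and $\nabla V=I+O(|x|)$. On $B\setminus B(a,r)$ we have $\theta\ge1$, and $\|V\|_{C^1}\le C$. If $x\in B(a,r)$ and $y\notin B$, the second kernel is $V_xG=O(|x|/r)$. Outside $B$ everything vanishes. ∎

**Lemma 5.** *Let $\rho_n$ be equilibria of mass at most $m$ that converge weakly to $\sigma\ne0$. Then one of the following holds:*

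- *$\sigma$ is an equilibrium, and $\rho_n\to\sigma$ in $C^1$;*
- *$\sigma$ is a sum of unit Dirac masses at distinct points, and $\rho_n\to0$ locally uniformly away from them.*

*Proof.* Write $\rho_n=c_nKe^{4G\rho_n}$. Since $G\ge-C$, the $c_n$ are bounded. If $\sigma$ has no atoms, Lemma 3 bounds $\rho_n$ in $L^2$. Compactness of $G$ then gives the first alternative.

Suppose $a$ is an atom. In (7) let $n\to\infty$ and then $r\to0$. The right side tends to zero, so $\sigma(\{a\})=1$. Hence
$$\liminf e^{4G\rho_n}\ge C^{-1}d(a,\cdot)^{-8},$$
and Fatou's lemma gives $c_n\to0$. By Lemma 3, $\rho_n\to0$ in $L^2_{\rm loc}$ away from the atoms. There $G\rho_n$ is consequently locally bounded, so $\rho_n\to0$ locally uniformly. ∎

## 3. Proof of Proposition A

Let $X$ be the convex set of positive $C^1$ functions of mass $\beta$, with the $L^2$ topology. The function $F$ is continuous on $X$. Put
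$$X_L=\{F<-L\},\qquad T_\tau\rho=\frac{\beta Ke^{4\tau G\rho}}{\int Ke^{4\tau G\rho}},\qquad T=T_1.$$
The map $(\tau,\rho)\mapsto T_\tau\rho$ is smooth and compact from $\mathbb R\times L^2$ to $C^1$.

### 3.1 A descending flow

Fix $\tau_0<1$ with $\tau_0\beta>m-1$. If $\rho=T_\tau\rho$ with $\tau\in[\tau_0,1]$, then $\tau\rho$ is an equilibrium with mass in $[\tau_0\beta,\beta]$. By Lemma 5, all such $\rho$ satisfy $E(\rho)<E_0$ for some $E_0>0$.

Suppose $E(\rho)>0$. Then $G\rho$ is nonconstant, because $\int Q\,G\rho=0$. The function
$$e(\tau)=dE(\rho)[T_\tau\rho-\rho]$$
has positive derivative, namely a multiple of the variance of $G\rho$ with respect to $T_\tau\rho$. So the minimizer $\tau^*(\rho)$ of $|e|$ on $[\tau_0,1]$ is locally Lipschitz in $\rho$.

Using a cutoff in $E$, choose a locally Lipschitz function $\tau(\rho)$ that equals $1$ for $E\le E_0$, equals $\tau^*$ for $E\ge E_0+1$, and lies in $[\tau^*,1]$ in between. Consider
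$$\dot\rho=\frac{T_\tau\rho-\rho}{\|T_\tau\rho\|_{L^2}},\qquad\tau=\tau(\rho).$$
The $L^2$ norm grows at most linearly. At each time, $\rho$ is an average of its initial value and earlier values of $T_\tau\rho$. So this defines a global semiflow on $X$. We have
$$dF(\rho)[T_\tau\rho-\rho]=-\int(T_\tau\rho-\rho)\log\frac{T_\tau\rho}\rho-(1-\tau)e(\tau).\tag{8}$$
If $\tau<1$, then $e(\tau)\ge e(\tau^*)\ge0$. So $F$ strictly decreases unless $\rho=T_\tau\rho$. In that case $E<E_0$, hence $\tau=1$ and $\rho$ is an equilibrium.

*Every orbit either has $F\to-\infty$ or converges to an equilibrium.* To see this, suppose $F$ is bounded below on the orbit. Where $E\ge E_0+1$, either $e(\tau)\le0$ or $\tau=\tau_0$. In both cases (8) gives $(1-\tau_0)\dot E\le-\dot F$. So $E$ and $S=F+E$ are bounded above.

Now (4) with $w=G(x,\cdot)$ bounds $G\rho$ uniformly. Thus $T_\tau\rho$ and $\rho$ stay between positive constants, and the orbit is precompact in $C^1$. Its limit set is connected and consists of equilibria, so it is a single point.

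### 3.2 The Morse relation

Order the equilibria $\rho_1,\dots,\rho_n$ by nondecreasing $F$. Let $O_j$ be the set of points whose orbits converge to none of $\rho_{j+1},\dots,\rho_n$. Thus $O_n=X$.

We use the following observation. Let $O'$ be open and forward invariant, and let $O$ be the set of points whose orbits enter $O'$. Then $O$ is open, and $O'\subset O$ is a homology isomorphism, because a compact subset of $O$ enters $O'$ in a uniform time. In particular, $H_*(X_L)\cong H_*(O_0)$ by inclusion for all large $L$.

We show inductively that $O_j$ is open and
$$H_*(O_j,O_{j-1})\cong H_*(D^i,\partial D^i),\qquad i=\operatorname{ind}\rho_j.$$

Put $h=\rho-\rho_j$ and $\|h\|^2=\int h^2/\rho_j$. Near $\rho_j$, the vector field is a positive multiple of
$$T\rho-\rho=-\mathcal Ah+O(\|h\|^2).$$
Here $\mathcal A$ represents $F''(\rho_j)$ and is the identity minus a compact operator. Split $h=h_-+h_+$ according to the sign of its spectrum. The negative space has dimension $i$ and consists of $C^1$ functions. For small $\eta$, let
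$$\mathcal U=\{\rho\in X:\|h_-\|<3\eta,\ \|h_+\|<\eta^{3/2}\}.$$

On the closure of $\mathcal U$, the norm $\|h_+\|$ strictly decreases where it equals $\eta^{3/2}$. Where $\|h_-\|\ge\eta$, the norm $\|h_-\|$ strictly increases, and
$$F(\rho)\le F(\rho_j+h_-)+C\eta\|h_+\|+C\|h_+\|^2\le F(\rho_j)-C^{-1}\eta^2.$$
The first inequality uses $(1+x)\log(1+x)\le x+x^2$. So this part of $\mathcal U$ lies in $O_{j-1}$, and orbits can leave $\mathcal U$ only through it. An orbit that stays in $\mathcal U$ converges to $\rho_j$.

The observation therefore applies to $O'=O_{j-1}\cup\mathcal U$ and $O=O_j$. By excision,
$$H_*(O_j,O_{j-1})\cong H_*(\mathcal U,\mathcal U\cap O_{j-1}).$$
The flow deformation retracts $\mathcal U\cap O_{j-1}$ onto $\mathcal U\cap\{\|h_-\|\ge2\eta\}$. Shrinking $h_+$ linearly to zero now proves the claim.

The exact sequences of the filtration give
$$\sum_jt^{\operatorname{ind}\rho_j}=\sum_q\dim H_q(X,O_0)\,t^q+(1+t)N(t).$$
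Since $X$ is convex, $H_q(X,O_0)\cong\widetilde H_{q-1}(X_L)$ for large $L$. It remains to identify this group.

### 3.3 Low sublevels

Give the measures of mass $\beta$ the distance $\sup\{\int\varphi\,d(\sigma-\sigma'):\operatorname{Lip}\varphi\le1\}$. It metrizes weak convergence and has convex balls. In this subsection, "close" refers to this distance.

Put $\Sigma=\beta B_{m-1}(M)$. This is a compact polyhedron, and there is a retraction $\pi$ onto it from a neighbourhood in the space of measures. Indeed, realize $M$ as a Euclidean polyhedron. The moments of degree at most $2m$ embed $\Sigma$ as a compact semialgebraic set, which is triangulable and hence a neighbourhood retract.

**Lemma 6.**

(a) *Suppose $F(\rho_n)\to-\infty$. Then every weak limit of $T\rho_n$ lies in $\Sigma$. If also $\rho_n\rightharpoonup\sigma\in\Sigma$, every such limit is supported in $\operatorname{supp}\sigma$.*

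(b) *On the segment from $\rho$ to $T\rho$, we have $F\le F(\rho)+C$.*

(c) *Given $n$ and $\eta>0$, there is $\eta'>0$ with the following property for every $L$. Let $(Y,Y_0)$ be a compact polyhedral pair of dimension at most $n$, and let $\sigma:Y\to\Sigma$ be continuous. Every continuous map $Y_0\to X_L$ that is $\eta'$-close to $\sigma$ extends to a continuous map $Y\to X_L$ that is $\eta$-close to $\sigma$.*

*Proof.* (a) Put $Z(\rho)=\int Ke^{4G\rho}$ and $\alpha=\beta/m<1$. By (4),
$$F\ge E-\beta\log Z-C.\tag{9}$$
So $Z(\rho_n)\to\infty$, and Lemma 3 gives the second assertion.

For a probability density $f$, inequalities (4) and (5) with $w=2\alpha Gf$ give $\alpha E(f)\le S(f)+C$. Take $f=Ke^{4G\rho}/Z(\rho)$, where $\rho\geq0$ has mass at most $m$. Using (3),
$$\alpha\log Z(\rho)=4\alpha\int fG\rho-\alpha S(f)\le E(\rho)-E(\rho-\alpha f)+C\le E(\rho)+C.$$

Suppose a limit of $T\rho_n$ has $m$ distinct points in its support. Take disjoint balls about them, and let $\rho_n^j$ be the restrictions of $\rho_n$ to these balls. The concentric balls of half the radius each carry a fixed fraction of $Z(\rho_n)$, so $Z(\rho_n)\le CZ(\rho_n^j)$. Since $G\ge-C$,
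$$\beta\log Z(\rho_n)\le\sum_{j=1}^mE(\rho_n^j)+C\le E(\rho_n)+C.$$
This contradicts (9).

(b) Write
$$F(\rho')=\Big[S(\rho')-4\int\rho'G\rho\Big]+E(\rho)-E(\rho'-\rho).$$
The bracket is convex in $\rho'$, and by (4) it is minimized at $T\rho$. Now apply (3).

(c) Triangulate $Y$ finely and extend over successive skeleta. By compactness of $\Sigma$, it suffices to prove the following for fixed $\sigma\in\Sigma$ and $\eta>0$: there is $\eta'>0$, independent of $L$, such that every sphere in $X_L$ that is $\eta'$-close to $\sigma$ bounds a disc in $X_L$ that is $\eta$-close to $\sigma$. We include the empty sphere, which bounds a point.

The measure $\sigma$ has an atom $a$ of mass at least $\beta/(m-1)>1$. Choose $r<\eta/(4\beta)$ so small that $\overline B(a,3r)$ contains no other atom. For small $\eta'<\eta/2$, inequality (7) gives $D_{V_{a,r}}(\rho)\ge c_0>0$ for all $\rho\in X$ that are $\eta'$-close to $\sigma$.

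Transport such a $\rho$ by $-V_{a,r}$. This preserves $\mu$ and does not increase the right side of (7). So $F$ decreases at rate at least $c_0$ for all time, while $\rho$ moves a distance at most $2r\beta$.

Fill the sphere by a disc in the convex set of elements of $X$ that are $\eta'$-close to $\sigma$. Transport the disc until it lies in $X_L$, and attach the cylinder traced by its boundary. This is the required disc. ∎

If $m=1$, part (a) shows that $X_L$ is empty for large $L$, and we are done. Let $m\geq2$. By (a), the map $\pi T:X_{L_0}\to\Sigma$ is defined for some large $L_0$. We show that it is a homology isomorphism.

*Surjectivity.* By (c) with $Y_0=\emptyset$, there are maps $\iota_k:\Sigma\to X_k$ that are $1/k$-close to the identity. By the second assertion of (a) and compactness, the segments $[\sigma,T\iota_k\sigma]$ approach $\Sigma$ uniformly as $k\to\infty$. Applying $\pi$ gives $\pi T\iota_k\simeq\mathrm{id}$.

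*Injectivity.* By §3.2, a class in $H_n(X_{L_0})$ is carried by a map $\varphi:Y\to X_L$, where $Y$ is a compact polyhedron of dimension at most $n$ and $L$ is as large as we please. By (b), $\varphi\simeq T\varphi$ in $X_{L_0}$. For large $k$ and $L$, both $T\varphi$ and $\iota_k\pi T\varphi$ are as close as we please to $\pi T\varphi$. Part (c), applied to $Y\times[0,1]$, makes them homotopic in $X_{L_0}$. So a class killed by $\pi T$ is zero.

This proves Proposition A. ∎

## 4. Proof of Proposition B

### 4.1 The standard bubble

On $\mathbb R^4$ write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\Gamma f(y)=\int\log|y-z|\,f(z)\,dz$. The probability density
$$U_{b,s}(y)=\frac6{\pi^2}\frac{s^4}{(s^2+|y-b|^2)^4}$$
has mean $b$ and covariance $\frac12s^2I$. Write $U=U_{0,1}$. We have
$$e^{-8\Gamma U_{b,s}}=(s^2+|y-b|^2)^{-4},\tag{10}$$
because the logarithms of the two sides differ by a biharmonic function vanishing at infinity.

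**Lin's theorem** [Li], in our normalization. *If $\phi>0$ is smooth and integrable, $\Delta^2\log\phi=64\pi^2\phi$, and $\log\phi=o(|y|^2)$ at infinity, then $\phi=U_{b,s}$ for some $b$ and $s$.*

**Spectral gap.** *If $f/U_{b,s}$ is bounded and $f$ is orthogonal to $1$ and to the five functions $\nabla_{b,s}\log U_{b,s}$, then*
$$-8\int f\,\Gamma f\le\frac15\int\frac{f^2}{U_{b,s}}.\tag{11}$$

To see this, use stereographic projection to send $U_{b,s}\,dy$ to normalized measure on $S^4$. The five functions become the first spherical harmonics. On functions $f/U_{b,s}$ of mean zero, the left side of (11) becomes the quadratic form of $24P_{S^4}^{-1}$. The eigenvalues of $P_{S^4}$ are $k(k+1)(k+2)(k+3)$, which is at least $120$ for $k\ge2$.

### 4.2 The virial identity near a configuration

Fix a configuration $A$. On a small ball about each $a_i$, use normal coordinates for $g_{a_i}$. Cut the rest of $M$ into finitely many pieces, each relatively compact in a chart. Place these pieces disjointly in $\mathbb R^4$, away from the first ball, and adjoin them to it.

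This identifies $M$ measurably with a disjoint union of bounded sets $\Omega_1,\dots,\Omega_m\subset\mathbb R^4$, with $a_i$ at the origin of $\Omega_i$. Write
$$K\,dV=e^{k_i}dx\ \text{ on }\Omega_i,\qquad G(x,x')=-2\delta_{ij}\log|x-x'|+h_{ij}(x,x')\ \text{ on }\Omega_i\times\Omega_j.$$
The $k_i$ are bounded. The $h_{ij}$ are bounded when either variable is near $0$, and $\sup_x\int|h_{ij}(x,x')|\,dx'<\infty$. Extend them by zero. If $\rho\,dV=\hat\rho_i\,dx$ on $\Omega_i$, then on $\Omega_i$
$$F'(\rho)=\log\hat\rho_i+8\Gamma\hat\rho_i-w_i,\qquad w_i=k_i+4\sum_j\int h_{ij}(\cdot,x')\hat\rho_j(x')\,dx'.\tag{12}$$

Near the origin, $k_i$ is smooth, and so is $\bar h_{ij}:=h_{ij}$ for $i\neq j$. The function $\bar h_{ii}:=G+2\log d_{g_{a_i}}$ is $C^2$ by Lemma 2. Let $\mathrm{Rm}$ be the curvature tensor of $g_{a_i}$ at $a_i$. In the classical expansion
$$d_{g_{a_i}}^2=|x-x'|^2-\tfrac13\mathrm{Rm}(x,x',x',x)+O(|x|^5+|x'|^5),$$
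the remainder is smooth and vanishes to second order on the diagonal. With $\omega=(x-x')/|x-x'|$, this gives
$$h_{ii}=\bar h_{ii}+\tfrac13\mathrm{Rm}(x,\omega,\omega,x)+\psi(x,x',\omega),$$
where $\psi$ is smooth and $O(|x|^3+|x'|^3)$.

Translations and dilations fix $\omega$, so we treat it as a parameter. Let the superscript $(n)$ denote the Taylor term of degree $n$ at the origin. For $f=(f_1,\dots,f_m)$ put
$$I_n(f)=\sum_i\int k_i^{(n)}f_i+2\sum_{i,j}\iint h_{ij}^{(n)}f_if_j\qquad(n=1,2).$$

Since $\mathrm{Ric}_{g_{a_i}}(a_i)=0$, we have $k_i=\log K-4u_{a_i}+O(|x|^3)$ and $\Delta u_{a_i}(a_i)=R(a_i)/6$. Also $\bar h_{ii}(x,x)=H(x,x)+2u_{a_i}(x)$. Hence, up to third-order errors,
$$\sum_ik_i(x_i)+2\sum_{i,j}\bar h_{ij}(x_i,x_j)=\mathcal F_K(x_1,\dots,x_m),$$
$$k_i(x)+4\sum_j\bar h_{ij}(x,0)=\log\mathcal F_i^A(x)-4u_{a_i}(x).$$

Suppose $A$ is critical. By symmetry of $G$, the second expression has zero gradient at $0$, so its Laplacian there is $\ell_i$. Writing $U_{b,s}=(U_{b_i,s_i})_i$, we obtain
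$$I_1(f)=0\ \text{ if all }\int f_i=1,\qquad I_2(U_{b,s})=\tfrac12D^2\mathcal F_K(A)[b,b]+\tfrac14\sum_i\ell_is_i^2.\tag{13}$$
The curvature term contributes nothing. By rotational symmetry about $b_i$, its integral is a combination of traces of $\mathrm{Rm}$, and these vanish.

To *rescale $\rho$ by $\varepsilon$* means to write
$$x=\varepsilon y,\qquad\hat\rho_i\,dx=\mu_if_i(y)\,dy,\qquad\int f_i=1.$$
We regard $f$ as an element of the weighted $L^\infty$ space $\mathcal B$ with norm $\max_i\sup\langle y\rangle^7|f_i|$, and write $\mu f=(\mu_if_i)_i$.

Let $v$ be a translation $\partial/\partial y^k$ or the dilation $y\cdot\partial_y$, acting on the $i$-th component. Put $\kappa_v=0$ or $1$, respectively. Let $V$ be the vector field on $M$ obtained by multiplying $v$ by a fixed cutoff in $x$ near $a_i$. Write $vI_n(f)$ for the derivative of $I_n$ under transport by $v$, obtained by applying $v$ to its kernels.

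**Lemma 7.** *There are polynomials $\mathcal E_\varepsilon$ of degree at most two on $\mathcal B$, tending to zero in norm as $\varepsilon\to0$, such that*
$$D_V(\rho)=4\kappa_v\mu_i(\mu_i-1)-\varepsilon\,vI_1(\mu f)-\varepsilon^2\,vI_2(\mu f)+\varepsilon^2\mathcal E_\varepsilon(\mu f).\tag{14}$$

*Proof.* Near the origin, the first kernel in (6) is $4\kappa_v+vk_i$. The second is obtained by applying $v$ to the $h_{jl}$ and adding $-2\kappa_v$ on $\Omega_i\times\Omega_i$. Taylor's formula gives the displayed terms.

The remaining kernels, divided by $\varepsilon^2$, tend to zero pointwise. Near the origin they are bounded by $C(\langle y\rangle^2+\langle y'\rangle^2)$. The same bound holds away from the origin, because the kernels in (6) are uniformly bounded. Since $\langle y\rangle^{2-7}$ is integrable, dominated convergence applies. ∎

### 4.3 Concentrating equilibria

For $A\in\mathcal F_\infty$ define
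$$(s_i^*)^2=-\frac{8\sqrt{\gamma_i}}{l_K(A)},\qquad\nu_i^*=-\frac18\ell_i(s_i^*)^2.$$
Then $\sum_i\nu_i^*=1$.

**Lemma 8.** *Assume (ND). Consider a sequence of equilibria of mass $m-\varepsilon^2$, with $\varepsilon\downarrow0$, converging weakly to $\sum_i\delta_{a_i}$. Then $A\in\mathcal F_\infty$. After rescaling by $\varepsilon$, we have $f\to U_{0,s^*}$ in $\mathcal B$ and $(1-\mu_i)/\varepsilon^2\to\nu_i^*$.*

*Proof.* We omit the sequence index and pass to subsequences freely.

*Profile.* By Lemma 5, the functions $w_i$ in (12) are uniformly bounded. Moreover, $w_i(x)\to\log\gamma_i$ along the sequence as $x\to0$. Let $\hat\rho_i$ attain its maximum $U(0)\varepsilon_i^{-4}$ at $x_i$. Then $x_i\to0$ and $\varepsilon_i\to0$.

Put $\phi(y)=\varepsilon_i^4\hat\rho_i(x_i+\varepsilon_iy)$. On its domain, (12) gives
$$\log\frac{\phi(y)}{U(0)}=8\int\log\frac{|z|}{|y-z|}\,\phi(z)\,dz+O(1),\tag{15}$$
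and the error tends to zero locally uniformly. Since $\phi$ is bounded in $L^1\cap L^\infty$, the integral is uniformly Lipschitz in $y$.

So $\phi$ converges locally uniformly to a positive integrable function with Lipschitz logarithm. The kernel in (15) tends to zero as $z\to\infty$, so the limit satisfies (15) without error. By elliptic regularity and Lin's theorem, the limit is $U$.

*Decay.* Since $\int\phi\to1=\int U$, there is $r_1$ such that eventually $\phi$ has mass at least $31/32$ in $\{|z|<r_1\}$ and at most $1/32$ outside. For $|y|\geq 2r_1$, bound the kernel in (15) by $\log(2r_1/|y|)$ inside that ball. Outside it, use the bound $\log(1+|y|)+\log^+(1/|y-z|)$. This gives $\phi\le C\langle y\rangle^{-15/2}$. Hence $\phi\to U$ in the weighted norm.

*Scales.* Inequality (7), centred at $x_i$ with fixed $r$, gives $\mu_i=1+O(\varepsilon_i)$. Write $F'(\rho)=\log c$ and evaluate (12) at $x_i$. By (10),
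$$U(0)\varepsilon_i^{-4}=(1+o(1))\,c\,\gamma_i\,\varepsilon_i^{-8\mu_i}.$$
So with $\bar\varepsilon^4=c/U(0)$, we have $\varepsilon_i/\bar\varepsilon\to\gamma_i^{1/4}$.

*Centres.* In (6), take $V$ to be a cut-off constant unit field in $g$-normal coordinates at $x_i$. Since $\nabla V(x_i)=0$, both $\operatorname{div}V$ and $(V_x+V_y)\log d$ are bounded near $x_i$ by a constant times the distances to $x_i$. Replacing each $\hat\rho_j$ by a unit mass at $x_j$ therefore costs $O(\bar\varepsilon)$. This gives
$$\nabla\mathcal F_K(x_1,\dots,x_m)=O(\bar\varepsilon).$$
So $A$ is critical, and nondegeneracy gives $x_i=O(\bar\varepsilon)$. After rescaling by $\bar\varepsilon$, we thus have $f\to U_{b,s}$ in $\mathcal B$ for some $b$, with $s_i=\gamma_i^{1/4}$.

*Balance.* Apply (14) with $\bar\varepsilon$ in place of $\varepsilon$. Its left side vanishes, and $vI_1(\mu f)=O(\max_j|\mu_j-1|)$ by (13). The dilations first give $\mu_i-1=O(\bar\varepsilon^2)$. The translations then give $D^2\mathcal F_K(A)b=0$, so $b=0$. Returning to the dilations,
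$$\frac{1-\mu_i}{\bar\varepsilon^2}\to-\frac18\ell_i\sqrt{\gamma_i}.$$
Summing gives $\varepsilon^2/\bar\varepsilon^2\to-l_K(A)/8$. By (ND), $l_K(A)<0$. Changing the scale from $\bar\varepsilon$ to $\varepsilon$ gives the stated limits. ∎

### 4.4 Existence, uniqueness and index

**Lemma 9.** *Assume (ND) and let $A\in\mathcal F_\infty$. For small $\varepsilon$ there is a nondegenerate equilibrium $\rho_{A,\varepsilon}$ of mass $m-\varepsilon^2$ and index $i_\infty(A)$, converging weakly to $\sum_i\delta_{a_i}$ as $\varepsilon\to0$. Every sequence as in Lemma 8 with this limit eventually coincides with $\rho_{A,\varepsilon}$.*

*Proof.* Use parameters $p=(b,s,\nu)$, with $\sum_i\nu_i=1$, near $p^*=(0,s^*,\nu^*)$. Put $\mu_i=1-\varepsilon^2\nu_i$.

*Step 1: the model function.* Define
$$\Psi(p)=-\tfrac12D^2\mathcal F_K(A)[b,b]+\sum_i\Big(\nu_i\log\frac{\gamma_i}{s_i^4}-\tfrac14\ell_is_i^2\Big).$$
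The point $p^*$ is critical. Consider the Hessian in the variables $(\nu,\log s)$. The $m-1$ directions in $\nu$ are isotropic, and they pair nondegenerately with the directions in $\log s$ modulo $(1,\dots,1)$. On the remaining direction $(1,\dots,1)$, the Hessian equals $-\sum_i\ell_i(s_i^*)^2=8$.

This block is therefore nondegenerate of index $m-1$. The $b$ block has index $4m-\operatorname{ind}(\mathcal F_K,A)$. So $p^*$ is nondegenerate of index $i_\infty(A)$.

*Step 2: a constrained equation.* After rescaling by $\varepsilon$, (12) reads $F'(\rho)=4\log\varepsilon+\log(\mu_if_i/W_i^\varepsilon)$, where
$$W_i^\varepsilon(f,\nu)(y)=1_{\Omega_i}(\varepsilon y)\exp\big(8(1-\mu_i)\log\varepsilon-8\mu_i\Gamma f_i(y)+w_i(\varepsilon y)\big).$$
This is defined on the affine subspace $\{\int f_i=1\text{ for all }i\}$ of $\mathcal B$.

The exponent is $-8\mu_i\log\langle y\rangle$ plus a polynomial in $(f,\nu)$. By the bounds on $k_i$ and $h_{ij}$, the coefficients of this polynomial are bounded uniformly in $y$ and $\varepsilon$. They converge locally uniformly in $y$ as $\varepsilon\to0$. Since $8\mu_i>15/2$, the tails are uniformly small in $\mathcal B$. Hence
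$$W_i^\varepsilon\to W_i^0=\gamma_ie^{-8\Gamma f_i}$$
as maps into $\mathcal B$, uniformly on bounded sets and with all derivatives. The same decay and the Arzelà–Ascoli theorem show that $DW^0$ is compact.

Let $\xi_i:\mathbb R^4\to\mathbb R^5$ be the bounded function $\nabla_{b,s}\log U_{b,s}$, evaluated at $(0,s_i^*)$. Put $\zeta_i(b_i,s_i)=\int\xi_iU_{b_i,s_i}$. At $(0,s_i^*)$, the differential $d\zeta_i$ is an invertible Gram matrix. Consider the following system for $(f,c,\lambda)$, with $c_i\in\mathbb R$ and $\lambda_i\in\mathbb R^5$:
$$\mu_if_i=e^{c_i+\lambda_i\cdot\xi_i}\,W_i^\varepsilon(f,\nu),\qquad\int\xi_if_i=\zeta_i(b_i,s_i).\tag{16}$$
By (10), at $\varepsilon=0$ it has the solution
$$f=U_{b,s},\qquad c_i=\log\big(U(0)s_i^4/\gamma_i\big),\qquad\lambda=0.\tag{17}$$

Its linearization at $p^*$ is the case $\theta=1$ of
$$L_\theta(\dot f,\dot c,\dot\lambda)=\Big(\dot f_i-U_{0,s_i^*}\big(\dot c_i+\dot\lambda_i\cdot\xi_i-8\theta\,\Gamma\dot f_i\big),\ \int\xi_i\dot f_i\Big)_i,\qquad\int\dot f_i=0.$$
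This operator is Fredholm of index zero. For $0\le\theta\le1$ it is injective: multiply the first component by $\dot f_i/U_{0,s_i^*}$, integrate, and use (11). So it is invertible.

The implicit function theorem now solves (16) for small $\varepsilon$ and for $p$ in a fixed neighbourhood of $p^*$. The solution is unique in a fixed neighbourhood of (17), is smooth in $p$, and converges to (17) in $C^1$ as a function of $p$. The corresponding density $\rho(p)$ is bounded, positive, and $C^1$ on the coordinate balls. It satisfies
$$F'(\rho(p))=4\log\varepsilon+c_i+\lambda_i\cdot\xi_i\quad\text{on }\Omega_i.\tag{18}$$

*Step 3: the multipliers.* Put $\Phi_\varepsilon(p)=\varepsilon^{-2}F(\rho(p))$. By (18),
$$d\Phi_\varepsilon=\sum_i\big(-c_i\,d\nu_i+\varepsilon^{-2}\lambda_i\cdot d(\mu_i\zeta_i)\big).\tag{19}$$
So $p$ is critical exactly when $\lambda=0$ and all $c_i$ agree, that is, when $\rho(p)$ is an equilibrium.

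Transport by $v$ moves the parameters of $U_{b_i,s_i}$ along the field $\tilde v=\partial/\partial b_i^k$ or $\tilde v=b_i\cdot\partial_{b_i}+s_i\partial_{s_i}$. These five fields form a frame. Inserting (18) into the definition of $D_V$ gives
$$D_V(\rho(p))=\lambda_i\cdot\mu_i\int(V\xi_i)f_i,\qquad\text{where}\quad\mu_i\int(V\xi_i)f_i\to\tilde v\zeta_i.$$
On the other hand, (13) and (14) give
$$\varepsilon^{-2}D_V(\rho(p))\to-4\kappa_v\nu_i-\tilde v\big(I_2(U_{b,s})\big)=\tilde v\Psi.$$

Both limits hold in $C^1$ in $p$, because the expressions are polynomials in $(f,\nu)$ that converge in norm. Since $d\zeta_i$ is invertible, $\varepsilon^{-2}\lambda_i$ converges in $C^1$, and
$$\varepsilon^{-2}\lambda_i\cdot d\zeta_i\to d_{b_i,s_i}\Psi.$$
Together with (17) and (19), this proves that $d\Phi_\varepsilon\to d\Psi$ in $C^1$.

By Step 1, $\Phi_\varepsilon$ has exactly one critical point $p_\varepsilon$ in a fixed small neighbourhood of $p^*$. It tends to $p^*$ and is nondegenerate of index $i_\infty(A)$. Set $\rho_{A,\varepsilon}=\rho(p_\varepsilon)$.

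*Step 4: uniqueness.* A sequence as in Lemma 8 solves (16) with $\lambda=0$, with $(b,s)$ defined by the second equation, and with $e^{c_i}=\mu_i/\int W_i^\varepsilon$. By Lemma 8, these data converge to (17) at $p^*$. So the sequence eventually equals $\rho(p_\varepsilon)$.

*Step 5: the index.* Let
$$\mathcal N=\Big\{h\in L^2(M):\int_{\Omega_i}h\,dV=0,\ \int_{\Omega_i}\xi_ih\,dV=0\ \text{ for all }i\Big\}.$$
By (18), $dF(\rho(p))$ vanishes on $\mathcal N$ for every $p$. Differentiating in $p$ shows that the tangent space of the family $\rho(p)$ is $F''$-orthogonal to $\mathcal N$. By the constraints in (16), it is a complement of $\mathcal N$ among functions of mean zero. On this tangent space, $F''(\rho_{A,\varepsilon})=\varepsilon^2D^2\Phi_\varepsilon(p_\varepsilon)$.

It remains to show that $F''(\rho_{A,\varepsilon})$ is positive definite on $\mathcal N$. Otherwise, the spectral theorem for compact operators gives $0\ne h\in\mathcal N$ and $\theta\in(0,1]$ with
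$$\frac h{\rho_{A,\varepsilon}}-4\theta\,Gh=\dot c_i+\dot\lambda_i\cdot\xi_i\quad\text{on }\Omega_i.$$
In particular $h$ is bounded. After rescaling, it gives a kernel element of the linearization of (16), with $DW^\varepsilon$ replaced by $\theta DW^\varepsilon$. These operators converge in norm to the invertible operators $L_\theta$, uniformly for $\theta\in[0,1]$. This is impossible for small $\varepsilon$. ∎

### 4.5 Conclusion

Suppose $\mathcal F_\infty$ contained infinitely many distinct points $A_n$. By Lemma 9, there are equilibria with masses tending to $m$ that approximate the measures $\sum_{a\in A_n}\delta_a$ as closely as we please. A subsequential weak limit is atomic, so by Lemma 5 it consists of $m$ unit masses at distinct points. The $A_n$ then accumulate at a critical point of $\mathcal F_K$, contradicting the Morse condition. So $\mathcal F_\infty$ is finite.

Now suppose that (1) has no solution, so that there is no equilibrium of mass $m$. By Lemma 5, every sequence of equilibria of masses $m-\varepsilon^2\uparrow m$ has a subsequence concentrating at $m$ distinct points. By Lemmas 8 and 9, this subsequence eventually equals $\rho_{A,\varepsilon}$ for some $A\in\mathcal F_\infty$.

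Hence, for small $\varepsilon$, the $\rho_{A,\varepsilon}$ are all the equilibria of mass $m-\varepsilon^2$. They are distinct because their weak limits are distinct. This proves Proposition B, and with it Theorem 1. ∎

## References

[AB] M. Ahmedou, M. Ben Ayed, *Morse inequalities at infinity for a resonant mean field equation*, arXiv:2101.12611.

[AHWZ] M. Ahmedou, Z. Hu, H. Wang, L. Zhang, *Weighted barycenter sets and singular N-mean field equations with arbitrary exponents*, arXiv:2611.38869.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998, §9.2.

[BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).

[CL] C.-C. Chen, C.-S. Lin, *Topological degree for a mean field equation on Riemann surfaces*, Comm. Pure Appl. Math. 56 (2003).

[CLMP] E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, *A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description*, Comm. Math. Phys. 143 (1992).

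[DM] Z. Djadli, A. Malchiodi, *Existence of conformal metrics with constant Q-curvature*, Ann. of Math. 168 (2008).

[DR] O. Druet, F. Robert, *Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth*, Proc. Amer. Math. Soc. 134 (2006).

[Ki] M. Kiessling, *Statistical mechanics of classical particles with logarithmic interactions*, Comm. Pure Appl. Math. 46 (1993).

[KK] S. Kallel, R. Karoui, *Symmetric joins and weighted barycenters*, Adv. Nonlinear Stud. 11 (2011).

[Li] C.-S. Lin, *A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$*, Comment. Math. Helv. 73 (1998).

[Lu] M. Lucia, *A deformation lemma with an application to a mean field equation*, Topol. Methods Nonlinear Anal. 30 (2007).

[M1] A. Malchiodi, *Compactness of solutions to some geometric fourth-order equations*, J. Reine Angew. Math. 594 (2006).

[M2] A. Malchiodi, *Morse theory and a scalar field equation on compact surfaces*, Adv. Differential Equations 13 (2008).

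[MS] A. Malchiodi, M. Struwe, *Q-curvature flow on $S^4$*, J. Differential Geom. 73 (2006).

[N1] C. B. Ndiaye, *Topological methods for the resonant Q-curvature problem in arbitrary even dimension*, J. Geom. Phys. 140 (2019).

[N2] C. B. Ndiaye, *Leray–Schauder degree for the resonant Q-curvature problem in even dimensions*, arXiv:2206.12964.

[NA] C. B. Ndiaye, M. Ould Ahmedou, *Morse theory and the resonant Q-curvature problem*, arXiv:1409.7919.

[P1] *Morse theory for the resonant Paneitz equation in dimension four*, arXiv:2612.01992.

[P2] *Morse theory and a degree formula for the resonant singular Paneitz equation on four-manifolds*, arXiv:2611.34406.

[Su] T. Suzuki, *Free Energy and Self-Interacting Particles*, Birkhäuser, 2005.

[WX] J. Wei, X. Xu, *On conformal deformations of metrics on $S^n$*, J. Funct. Anal. 157 (1998).

[WZ] G. Weinstein, L. Zhang, *The profile of bubbling solutions of a class of fourth order geometric equations on 4-manifolds*, J. Funct. Anal. 257 (2009).
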